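\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\stackrel{\textup{def}}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}

\title{\bf Integrality, Convex Relaxations and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether convex programming can replace random sampling in approximating the permanent, and hence in computing max-entropy distributions over bipartite perfect matchings.
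The permanents of the submatrices of a matrix satisfy linear equations, the Laplace expansions. Keeping the equations in which $O(k)$ rows and columns are deleted, and adding valid inequalities, gives a hierarchy of convex relaxations.
We prove exponential lower bounds for this approach.
With all sum-of-squares inequalities of degree $k$, the relaxation can misjudge the ratio between a first minor and the permanent of an $n\times n$ zero-one matrix by a factor $\exp(\Omega(n/k^2))$, for $k$ up to order $\sqrt{n/\log n}$.
Moreover, an error of $\exp(n^{1-\delta})$ survives at level $n^{\delta/10}$ after adding any linear program of size $\exp(n^{\delta/10})$ that is valid for all matchings.
Thus, for these relaxations, counting is exponentially harder than optimization, although it has a randomized polynomial-time approximation scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

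This paper concerns deterministic methods for the counting problem behind max-entropy distributions over perfect matchings.
Given marginals $\theta$ in the interior of the perfect matching polytope of a graph, the distribution of largest entropy with these marginals has the form $p^\lambda_M\propto e^{-\lambda(M)}$, where $\lambda$ minimizes
\[
f_\theta(\lambda)\defeq\langle\theta,\lambda\rangle+\ln\sum_M e^{-\lambda(M)} .
\]
Singh and Vishnoi \cite{SV} proved that solving this convex program is equivalent to approximate counting. For a bipartite graph the sum is a permanent, and the algorithm of Jerrum, Sinclair and Vigoda \cite{JSV} approximates it. Approximation schemes have recently been found for general graphs \cite{OpenAI} and for common bases of two matroids \cite{CL,OpenAI2}. All of them run Markov chains. Whether randomness is needed is open even for the permanent.

Convex programming has been the main source of deterministic algorithms. Matrix scaling approximates the permanent within $e^n$ \cite{LSW}, and the Bethe relaxation within $2^{n/2}$ \cite{GS,AR}; see \cite{StV} for a derivation of such relaxations from the max-entropy program. The factor was recently lowered to $(1+\eps)^n$ \cite{DJ} and to $e^{o(n)}$ \cite{KLM}. By taking disjoint copies of a graph, a factor $\exp(n^{1-\delta})$ in polynomial time would give an approximation scheme.

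In optimization, one tightens a relaxation by lifting it, and there is a natural way to do the same for counting. Introduce a variable for the permanent of each submatrix obtained by deleting a few rows and columns, and impose the Laplace expansions that relate these variables. The equations say that partial matchings covering the same vertices have probabilities proportional to their weights. In ratio form, and with a term for unmatched vertices, they are the recursion of Godsil \cite{Godsil} that underlies the correlation decay algorithm for matchings \cite{BGKNT}. One may then add any inequalities that hold for all distributions over matchings. For spin systems, such linear and semidefinite programs are known as bootstrap hierarchies \cite{CS}, and they converge quickly under suitable mixing conditions \cite{FF}.

There are good reasons to expect this approach to work for the permanent. The bipartite perfect matching polytope has a small description, so the known lower bounds for matchings in general graphs \cite{GrigParity,Rothvoss} do not apply. Moreover, a chain of local moves on perfect and near-perfect matchings mixes in polynomial time \cite{JSV}, and the Laplace equations express exactly how such moves change weights.

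\subsection{Our Contribution}

We show that the approach fails unless the relaxation has exponential size, that is, size $\exp(n^{\Omega(1)})$. The obstacle is integrality. On a suitable graph, the minors depend exponentially on the fact that the number of matching edges in a certain set is an integer. The Laplace equations do not see this fact, and small relaxations cannot supply it.

\subsubsection{Informal Statement of Our Results}

Let $Z(U)$ be the number of perfect matchings of a graph after deleting the vertex set $U$. The Laplace equations are homogeneous, so a relaxation estimates ratios such as $Z(\{u,v\})/Z(\emptyset)$. These ratios give the marginals needed to minimize $f_\theta$, and a permanent is obtained by multiplying $n$ of their reciprocals. At level $k$, the relaxation has a variable for each set of at most $4k$ vertices.

\begin{theorem}[Sums of Squares, see Theorem \ref{thm:sos}]
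For $k$ up to a small multiple of $\sqrt{n/\ln n}$, there are regular bipartite graphs with $\Theta(n)$ vertices on which the level-$k$ relaxation, with all sum-of-squares inequalities of degree $k$, is off by a factor $\exp(\Omega(n/k^2))$.
\end{theorem}

\noindent
Thus, even a polynomial approximation factor requires level $\Omega(\sqrt{n/\ln n})$. A better choice of linear inequalities does not rescue the method.

\begin{theorem}[Arbitrary Linear Programs, see Theorem \ref{thm:lp}]\label{thm:informal}
Fix $\delta\in(0,1]$. For infinitely many $n$ the following holds. Take the sum-of-squares relaxation of level $n^{\delta/10}$, and add any linear program, with any auxiliary variables and at most $\exp(n^{\delta/10})$ inequalities, that is valid for all matchings of $K_{n,n}$. Then on some regular subgraph of $K_{n,n}$ the relaxation is off by a factor $\exp(n^{1-\delta})$.
\end{theorem}

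\noindent
We draw two consequences. First, these relaxations can report a zero gradient of $f_\theta$ at a point that is $\Omega(n^{1-\delta})$ away from optimal in value (Corollary \ref{cor:entropy}). Second, the failure persists when vertices may be left unmatched at an inverse polynomial weight, provided the equations are allowed an exponentially small error (Corollary \ref{cor:monomer}).

These results fall short of deciding whether the permanent has a deterministic approximation scheme. They exclude one family of routes to it. They do not cover inequalities chosen after seeing the graph, general semidefinite lifts, or relaxations that rest on other information than the Laplace equations. Indeed, our hard instances have a simple exact formula.

\subsection{Technical Overview}

The hard graph is a long ring of layers with $d$ vertices each, where consecutive layers are completely joined. If a perfect matching has $d/2+t$ edges between the first two layers, then it has $d/2-t$ edges between the next two, and so on. We call $t$ its \emph{flux}. The number of matchings with flux $t$ is a ratio of factorials, and on a long ring it is sharply peaked at $t=0$.

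Now delete two opposite vertices $u,v$. The fluxes on the two halves of the ring must then differ by one. Since they are integers, one half has nonzero flux, and so $Z(\{u,v\})/Z(\emptyset)$ is exponentially small.

The starting observation is that the Laplace equations use only the identity $x!=x\cdot(x-1)!$. They remain true if we replace factorials by the Gamma function and sum over $t\in\ZZ+\frac12$. In this false solution the best fluxes are $\pm\frac12$. These already differ by one, so deleting $u$ and $v$ costs almost nothing. The sum has infinitely many terms, some negative, but we show that those far from the peak are negligible.

It remains to check the inequalities. The average of a degree-$k$ polynomial over the matchings of flux $t$ is a polynomial $P(t)$ of degree at most $k$. We need $P$ to be nonnegative at half-integers. For squares, this is an analog of Grigoriev's theorem on knapsack \cite{Grig}, and we prove it with the symmetry argument of Potechin \cite{Pot}. For a general linear program we label the ring at random. If $P$ is negative at a half-integer, then it must drop noticeably between two consecutive integers. We encode set intersection in the flux, and use Razborov's lemma \cite{Raz}, in the form given in \cite{BFPS}, to show that a small linear program cannot produce such a drop for every labeling. The use of slack functions and of set disjointness to bound linear programs goes back to \cite{Yan,FMPTW}.

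\subsection{Organization of the Rest of the Paper}

Section \ref{sec:prelim} defines the relaxations and states the results. Section \ref{sec:ring} constructs the false solution. Sections \ref{sec:sos} and \ref{sec:lp} show that it satisfies the sum-of-squares and the linear inequalities, and Section \ref{sec:cons} derives the two consequences. An estimate on binomial coefficients is deferred to Appendix \ref{sec:omit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $K$ be the complete bipartite graph with $n$ vertices on each side, and let $V$ be its vertex set. A set $U\subseteq V$ is \emph{balanced} if it has equally many vertices on the two sides. We write $U+u$ for $U\cup\{u\}$. An instance is a vector $A$ of nonnegative edge weights; a subgraph is identified with its zero-one vector. For a matching $F$, let $V(F)$ be the set of vertices it covers and let $A^F\defeq\prod_{e\in F}A_e$. Let $Z(U)$ be the sum of $A^M$ over the perfect matchings $M$ of $K-U$, so that $Z(\emptyset)$ is the permanent. We write $(x)_a\defeq x(x-1)\cdots(x-a+1)$. A \emph{half-integer} is an element of $\ZZ+\frac12$.

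\subsection{The Relaxations}

\begin{definition}
A \emph{pseudo-count of level $k$} for $A$ is a nonnegative function $y$ on the sets of at most $4k$ vertices that vanishes on unbalanced sets, has $y(\emptyset)>0$, and satisfies
\begin{equation}\label{eq:laplace}
y(U)=\sum_{u\notin U}A_{uv}\,y(U+u+v)\qquad\text{for all } |U|\le 4k-2 \text{ and } v\notin U .
\end{equation}
\end{definition}

Let $\A_U$ be the algebra of real polynomials in variables $X_e$, one for each edge of $K-U$, modulo the relations $X_e^2=X_e$, and $X_eX_f=0$ for distinct edges with a common vertex. The monomials $X^F\defeq\prod_{e\in F}X_e$, with $F$ a matching, form a basis. Each element of $\A_U$ defines a function on the perfect matchings of $K-U$. For balanced $U$ with $|U|\le 2k$, a pseudo-count defines a linear functional on the elements of degree at most $k$ by
\[
\ell_U(X^F)\defeq A^F\,y(U\cup V(F)).
\]
When $y=Z$ we have $\ell_U(p)=\sum_M A^Mp(M)$, so $Z$ has both of the following properties.

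\begin{definition}
A pseudo-count of level $k$ \emph{respects squares} if $\ell_U(p^2)\ge0$ for all balanced $U$ with $|U|\le 2k$ and all $p\in\A_U$ of degree at most $k/2$.
\end{definition}

\begin{definition}
Let $\Q$ be a finite family of nonnegative functions on the set of all matchings of $K$. An element $p\in\A_U$ is \emph{certified by $\Q$} if, on the perfect matchings of $K-U$, it equals a nonnegative combination of members of $\Q$. A pseudo-count of level $k$ \emph{respects $\Q$} if $\ell_U(p)\ge0$ for all balanced $U$ with $|U|\le2k$ and all certified $p\in\A_U$ of degree at most $k$.
\end{definition}

\begin{remark}\label{rem:lift}
This covers linear programs with auxiliary variables. Consider a polyhedron whose projection contains the vector $(X^F(M))_{|F|\le k}$ for every perfect matching $M$ of $K-U$. Fix a preimage for each $M$. Put in $\Q$ the constant $1$ and the slack of each inequality, as a function of $M$, extended by zero to other matchings. By Farkas' lemma, each inequality valid for the projection is certified by $\Q$. Hence, if $y$ respects $\Q$ and $y(U)>0$, then the vector $(\ell_U(X^F)/y(U))_F$ lies in the projection. Polyhedral cones that constrain several sets $U$ jointly are covered as well, since a certificate can be restricted to each $U$ separately.
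\end{remark}

\subsection{Formal Statement of Our Results}

From now on the integers $d,h,k,n$ satisfy
\begin{equation}\label{eq:param}
d\ge400 \text{ is even},\qquad h\ge d\text{ is odd},\qquad n=dh,\qquad 1\le k\le d/120 .
\end{equation}
A \emph{layering} $\sigma$ is a partition of $V$ into layers $V_i$, $i\in\ZZ/2h\ZZ$, of size $d$, with the even layers on the left side of $K$ and the odd layers on the right. The \emph{block} $B_i$ is the set of all edges between $V_i$ and $V_{i+1}$. The \emph{ring} $G_\sigma$ is the union of the blocks; it is $2d$-regular.

\begin{theorem}\label{thm:sos}
For every layering $\sigma$, the ring $G_\sigma$ has a pseudo-count $y_\sigma$ of level $k$ that is positive on balanced sets and respects squares, such that for all $u\in V_0$ and $v\in V_h$,
\[
\frac{y_\sigma(\{u,v\})}{y_\sigma(\emptyset)}\ge\frac1{20d},
\qquad\text{whereas}\qquad
0<\frac{Z(\{u,v\})}{Z(\emptyset)}\le\exp\Big(-\frac{n}{2d^2}\Big).
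\]
\end{theorem}

\begin{theorem}\label{thm:lp}
There is an absolute constant $c>0$ with the following property. If $k^3\ln n\le cd$ and $|\Q|\le\exp(cd/k^2)$, then there is a layering $\sigma$ for which the pseudo-count $y_\sigma$ of Theorem \ref{thm:sos} also respects $\Q$.
\end{theorem}

\noindent
Theorem \ref{thm:informal} follows from Remark \ref{rem:lift} by taking $d=\Theta(n^{\delta/3})$ and $k=\lceil n^{\delta/10}\rceil$.

\subsection{Razborov's Lemma}

The following form of Razborov's lemma \cite{Raz} is due to Braun, Fiorini, Pokutta and Steurer \cite{BFPS}.

\begin{lemma}\label{lem:raz}
There are absolute constants $c_0,C_0>0$ such that the following holds. Let $m\equiv3\pmod 4$. For $j=0,1$, let $S_j$ be the set of pairs $(a,b)$ of subsets of $[m]$ of size $(m+1)/4$ with $|a\cap b|=j$. If $W(a,b)=f(a)g(b)$ with $f,g\ge0$, and $0<\eps<1$, then
\[
(1-\eps)\,\E_{S_0}[W]-\E_{S_1}[W]\le m^{C_0}e^{-c_0\eps^2m}\max_{S_0\cup S_1}W ,
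\]
where the expectations are over the uniform distributions.
\end{lemma}

\section{Counting with Half-Integral Flux}\label{sec:ring}

In this section we fix a layering, construct $y=y_\sigma$, and prove all of Theorem \ref{thm:sos} except the claim about squares.

\subsection{Profiles and Their Weights}

Let $|U|\le4k$ and $n_i\defeq|V_i\setminus U|$. A \emph{profile} for $U$ is a vector $x\in\RR^{2h}$ with $x_{i-1}+x_i=n_i$ for all $i$. Profiles exist exactly when $U$ is balanced. They then form a line, which we write as
\[
x_i(t)=x_i(0)+(-1)^it,\qquad x_0(0)=d/2 .
\]
Solving the equations in order shows that $x(0)$ is integral and
\begin{equation}\label{eq:center}
|x_i(0)-d/2|\le|U|\qquad\text{for all } i .
\end{equation}
The profile of a perfect matching of $G_\sigma-U$ lists its numbers of edges in the blocks. Define
\begin{equation}\label{eq:w}
w_U(t)\defeq\prod_i\frac{n_i!}{\Gamma(x_i(t)+1)}=\prod_{i\text{ even}}n_i!\ \prod_{i\text{ odd}}\binom{n_i}{x_i(t)},
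\end{equation}
where $\binom mx\defeq m!/(\Gamma(x+1)\Gamma(m-x+1))$. A perfect matching with a nonnegative integral profile $x$ is specified by choosing which $x_i$ vertices of each layer are matched forward, and then a bijection in each block. There are $\prod_i\binom{n_i}{x_i}x_i!=\prod_i n_i!/x_i!$ choices. Since $1/\Gamma$ vanishes at the nonpositive integers, $Z(U)=\sum_{t\in\ZZ}w_U(t)$. We set
\[
y(U)\defeq\sum_{t\in\ZZ+1/2}w_U(t)
\]
for balanced $U$, and $y(U)\defeq0$ otherwise. By \eqref{eq:center}, $w_U(t)>0$ when $|t|\le d/4$. The next lemma, proved in Appendix \ref{sec:omit}, controls the other terms.

\begin{lemma}\label{lem:tail}
Let $U$ be balanced with $|U|\le4k$, and let $P$ be a real polynomial of degree at most $k$. With $s,s',t$ denoting half-integers, for every $|s|\le k$,
\[
\sum_{|t|>d/4}|w_U(t)P(t)|\le\frac12\,w_U(s)\max_{|s'|\le k}|P(s')| .
\]
\end{lemma}

\begin{corollary}\label{cor:pos}
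In the setting of Lemma \ref{lem:tail}:
\begin{enumerate}
\item $y(U)\ge w_U(s)/2>0$ for every half-integer $|s|\le k$.
\item If $P\ge0$ at the half-integers in $[-d/4,d/4]$, then $\sum_{t\in\ZZ+1/2}w_U(t)P(t)\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first claim take $P=1$. For the second, choose $s$ to maximize $P$ among the half-integers in $[-k,k]$. In both cases the term $t=s$ is at least twice the tail, and the remaining terms are nonnegative.
\end{proof}

\subsection{The Laplace Equations}

Let $x$ be a profile for $U$, and let $F$ be a matching of $G_\sigma-U$ with $a_i$ edges in $B_i$. Define
\begin{equation}\label{eq:E}
E_x[X^F]\defeq\prod_i\frac{(x_i)_{a_i}}{(n_i)_{a_{i-1}+a_i}} .
\end{equation}
Set $E_x[X^F]\defeq0$ if $F$ has an edge outside $G_\sigma$, and extend $E_x$ linearly to $\A_U$. The vector $x-a$ is a profile for $U\cup V(F)$, and \eqref{eq:E} is the ratio of its weight to the weight of $x$. This has two consequences. If $x$ is nonnegative and integral, then $E_x[p]$ is the average of $p$ over the perfect matchings of $G_\sigma-U$ with profile $x$. Also, since $x\mapsto x-a$ is a bijection between the half-integral profiles of the two sets,
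\begin{equation}\label{eq:mix}
y(U\cup V(F))=\sum_{t\in\ZZ+1/2}w_U(t)\,E_{x(t)}[X^F]\qquad\text{whenever } |U|+2|F|\le4k .
\end{equation}

\begin{lemma}\label{lem:pseudo}
The function $y$ is a pseudo-count of level $k$. Moreover, let $U$ be balanced with $|U|\le2k$, and let $p\in\A_U$ have degree at most $k$. Then $P(t)\defeq E_{x(t)}[p]$ is a polynomial of degree at most $k$, and if $P\ge0$ at the half-integers in $[-d/4,d/4]$, then $\ell_U(p)\ge0$.
\end{lemma}

\begin{proof}
Positivity is Corollary \ref{cor:pos}. If $U$ is unbalanced, both sides of \eqref{eq:laplace} vanish. Otherwise let $v\in V_i\setminus U$. No layer is contained in $U$, so for every profile $x$,
\begin{equation}\label{eq:one}
\sum_{e\ni v}E_x[X_e]=n_{i-1}\cdot\frac{x_{i-1}}{n_{i-1}n_i}+n_{i+1}\cdot\frac{x_i}{n_in_{i+1}}=1 .
\end{equation}
Together with \eqref{eq:mix} this gives \eqref{eq:laplace}. The degree bound follows from \eqref{eq:E}. Finally, $\ell_U(p)=\sum_tw_U(t)P(t)$ by \eqref{eq:mix}, and Corollary \ref{cor:pos} applies.
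\end{proof}

\subsection{The Gap}\label{sec:gap}

We now prove the two estimates in Theorem \ref{thm:sos}. Let
\[
g(t)\defeq\frac1{\Gamma(d/2+t+1)\,\Gamma(d/2-t+1)},\qquad \rho\defeq\frac d{d+2},\qquad w^\star\defeq w_\emptyset(1/2).
\]
The function $g$ is even, and $g(t+1)/g(t)=(d/2-t)/(d/2+t+1)\le\rho$ for $0\le t\le d/2$. For $U=\emptyset$ we have $w_\emptyset(t)=(d!)^{2h}g(t)^h$.

For $U=\{u,v\}$ with $u\in V_0$ and $v\in V_h$, the first $h$ entries of $x(t)$ alternate between $d/2+t$ and $d/2-t$. The last $h$ entries alternate between $d/2-t-1$ and $d/2+t+1$. As $h$ is odd,
\begin{equation}\label{eq:two}
w_{\{u,v\}}(t)=(d!)^{2h}\,\frac{d/2-t}{d^2}\;g(t)^{(h+1)/2}\,g(t+1)^{(h-1)/2}.
\end{equation}

Exactly $d$ integers $t$ contribute to $Z(\{u,v\})$, and each has $0<d/2-t\le d$. At least one of $t$ and $t+1$ is nonzero, so each term is at most $w_\emptyset(0)\rho^{(h-1)/2}/d$. Therefore
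\[
0<\frac{Z(\{u,v\})}{Z(\emptyset)}\le\rho^{(h-1)/2}\le\exp\Big(-\frac{h-1}{d+2}\Big)\le\exp\Big(-\frac n{2d^2}\Big).
\]
On the other hand, \eqref{eq:two} gives $w_{\{u,v\}}(-1/2)\ge w^\star/(2d)$. Since $\rho^h\le1/2$, the terms of $y(\emptyset)$ with $|t|\le d/4$ sum to at most $4w^\star$. Lemma \ref{lem:tail} and Corollary \ref{cor:pos} now yield
\begin{equation}\label{eq:gap}
y(\{u,v\})\ge\frac{w^\star}{4d}\qquad\text{and}\qquad y(\emptyset)\le5w^\star,
\end{equation}
so the ratio is at least $1/(20d)$.

\section{Sums of Squares}\label{sec:sos}

In this section we complete the proof of Theorem \ref{thm:sos}. Formula \eqref{eq:E} makes sense for a ring with arbitrary layer sizes $n_i$, and we need this generality for an induction.

\begin{lemma}\label{lem:psd}
Consider a ring with arbitrary layer sizes and a real profile $x$ with $x_i\ge2r$ for all $i$. Then $E_x[p^2]\ge0$ for every $p$ of degree at most $r$.
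\end{lemma}

\begin{proof}
We may set the variables outside the ring to zero. We use induction on $r$; the case $r=0$ is trivial. Let $r\ge1$, so that $n_i\ge4r>2r+1$ for all $i$.

Let $F$ be a matching with $a_i$ edges in $B_i$. From \eqref{eq:E}, for each polynomial $q$ on the ring with $V(F)$ deleted,
\begin{equation}\label{eq:cond}
E_x[X^Fq]=E_x[X^F]\cdot E_{x-a}[q].
\end{equation}
Let $N_i\defeq\sum_{e\in B_i}X_e$. We claim that for every vertex $v$ and every $q$ of degree at most $2r+1$,
\begin{equation}\label{eq:rules}
\sum_{e\ni v}E_x[X_eq]=E_x[q]\qquad\text{and}\qquad E_x[N_iq]=x_iE_x[q].
\end{equation}
It suffices to take $q=X^F$. Deleting $V(F)$ leaves every layer nonempty. If $F$ covers $v$, the first identity already holds in the algebra. Otherwise it follows from \eqref{eq:cond} and the calculation \eqref{eq:one}. In the second identity, the edges of $F$ contribute $a_iE_x[X^F]$, and the edges disjoint from $F$ contribute $(x_i-a_i)E_x[X^F]$.

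Let $\tau$ range over the transpositions of two vertices in a common layer, and consider the operator $D\defeq\sum_\tau(I-\tau)$ on the elements of degree at most $r$. In the basis of monomials, $D$ is symmetric and positive semidefinite. Its kernel consists of the elements invariant under all permutations within layers. Since $E_x$ is invariant under these permutations, $D$ is also self-adjoint for the bilinear form $(p,q)\mapsto E_x[pq]$. Distinct eigenspaces are thus orthogonal for this form, and we may assume that $Dp=\mu p$.

Suppose that $\mu=0$. The permutations act transitively on the matchings with given block counts $a$, and the sum of the corresponding monomials is $\prod_i\binom{N_i}{a_i}$. Hence $p=\phi(N)$ for a polynomial $\phi$ of degree at most $r$. By \eqref{eq:rules}, $E_x[p^2]=\phi(x)^2\ge0$.

Suppose that $\mu>0$. Then
\[
2\mu\,E_x[p^2]=\sum_\tau E_x[(p-\tau p)^2].
\]
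Fix $\tau=(u\,v)$ and let $q\defeq p-\tau p$. Every monomial of $q$ covers $u$ or $v$. For disjoint edges $e\ni u$ and $f\ni v$, obtain $q_{e,f}$ from $q$ by setting $X_e=X_f=1$ and setting all other variables that meet $e$ or $f$ to zero. Every monomial then vanishes or loses a variable, so $q_{e,f}$ has degree at most $r-1$. Applying \eqref{eq:rules} twice, and then \eqref{eq:cond},
\[
E_x[q^2]=\sum_{e,f}E_x[X_eX_f]\cdot E_{x-a(e,f)}[q_{e,f}^2],
\]
where $a(e,f)$ is the vector of block counts of $\{e,f\}$. The first factor is nonnegative because all $x_i\ge2$. The second is nonnegative by induction, because all entries of $x-a(e,f)$ are at least $2r-2$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:sos}.}
Let $U$ be balanced with $|U|\le2k$, and let $|t|\le d/4$. By \eqref{eq:center}, $x_i(t)\ge d/4-2k\ge k$ for all $i$. Lemma \ref{lem:psd} gives $E_{x(t)}[p^2]\ge0$ for every $p$ of degree at most $k/2$. By Lemma \ref{lem:pseudo}, $y$ respects squares. The remaining claims were proved in Section \ref{sec:ring}.\qed

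\section{Arbitrary Linear Programs}\label{sec:lp}

In this section we prove Theorem \ref{thm:lp}. Fix the family $\Q$ and put $\eps\defeq1/(8k)$.

\subsection{A Violated Inequality Has a Drop}

We say that a layering $\sigma$ has a \emph{drop} if there are a balanced set $U$ with $|U|\le2k$, a certified $p\in\A_U$ of degree at most $k$, and integers $t,t'$ with $|t-t'|=1$ and $|t|,|t'|\le d/4+k$, such that
\begin{equation}\label{eq:drop}
E_{x(t')}[p]<(1-2\eps)\,E_{x(t)}[p].
\end{equation}
In this range all entries of the profiles are at least $d/4-3k\ge d/8$. So both expectations are true averages of a nonnegative function.

\begin{lemma}\label{lem:nodrop}
If $\sigma$ has no drop, then $y_\sigma$ respects $\Q$.
\end{lemma}

\begin{proof}
Let $p\in\A_U$ be certified and of degree at most $k$, and let $P(t)\defeq E_{x(t)}[p]$. By Lemma \ref{lem:pseudo}, it suffices to show that $P(t)\ge0$ for each half-integer $|t|\le d/4$. Let $s$ range over the $2k$ half-integers in $[-k,k]$. Lagrange interpolation at the integers $t+s$ gives $P(t)=\sum_s\kappa_sP(t+s)$, where $\sum_s\kappa_s=1$ and
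\[
|\kappa_s|=\prod_{s'\ne s}\frac{|s'|}{|s-s'|}\le\frac{\prod_{i=1}^k(i-\frac12)^2}{|s|\,k!\,(k-1)!}=\frac k{|s|}\left(4^{-k}\binom{2k}k\right)^2\le\frac1{2|s|}.
\]
Let $P_0\defeq P(t+\frac12)\ge0$ and $j\defeq|s-\frac12|\le\min\{k,2|s|\}$. As there is no drop, $P(t+s)$ lies between $(1-2\eps)^jP_0$ and $(1-2\eps)^{-j}P_0$. Since $2\eps j\le1/4$, it follows that
\[
|P(t+s)-P_0|\le4\eps jP_0\le8\eps|s|P_0 .
\]
Therefore $P(t)\ge P_0-2k\cdot4\eps P_0=0$.
\end{proof}

\subsection{Set Intersection and Flux}

A \emph{type} consists of the numbers $|U\cap V_i|$ and the integers $t,t'$ in the definition of a drop. Fix a type. Let $\D_0$ be the set of triples $(\sigma,U,M)$ in which $\sigma$ is a layering, $U$ has the prescribed number of vertices in each layer, and $M$ is a perfect matching of $G_\sigma-U$ with profile $x(t)$. Define $\D_1$ in the same way with $x(t')$.

\begin{lemma}\label{lem:corrupt}
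If $W(\sigma,U,M)=f(\sigma,U)\,q(M)$ with $f,q\ge0$, then
\[
(1-\eps)\,\E_{\D_0}[W]-\E_{\D_1}[W]\le d^{C_0}e^{-c_0\eps^2d/10}\max_{\D_0\cup\D_1}W .
\]
\end{lemma}

\begin{proof}
Suppose first that $t'=t-1$. We use a gadget on $4h$ vertices. It consists of a cycle $v_0,\dots,v_{2h-1}$, with $v_0$ on the left side, and of $h$ further disjoint \emph{spare} edges. A bit $\beta$ selects a perfect matching of the gadget, namely the spare edges together with the edges $v_jv_{j+1}$ for $j\equiv\beta\pmod2$. A bit $\alpha$ selects a placement of the vertices in layers.
\begin{itemize}
\item If $\alpha=1$, put $v_j$ in layer $j$, and put one spare edge in each odd block. For $\beta=0$ the matching has one edge in every block. For $\beta=1$ it has two edges in each odd block and none in the even blocks.
\item If $\alpha=0$, fold the cycle by putting $v_j$ in layer $\min\{j,2h-j\}$, and put one spare edge in each of $B_h,\dots,B_{2h-1}$. For $i<h$, the block $B_i$ contains the cycle edges with $j=i$ and $j=2h-1-i$. These indices have opposite parities, so the matching has one edge in every block for either value of $\beta$.
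\end{itemize}
In both cases, the left endpoint of a spare edge goes in the even layer of its block. Both placements then respect the sides of $K$ and put two vertices in every layer.

Choose $m\equiv3\pmod4$ with $d/10\le m\le d/8$, and take $m$ disjoint gadgets. Add $x_i(t)-m\ge0$ fixed disjoint edges in each block $B_i$, and a fixed set $U$ with the prescribed number of vertices in each layer. Every layer now has $d$ vertices, so we can identify the vertex set with $V$. For $a,b\subseteq[m]$, let the indicator vector of $a$ give the bits $\alpha$ and that of $b$ give the bits $\beta$. We obtain a layering $\sigma_a$, and a matching $M_b$ that includes the fixed edges. By construction, $M_b$ is a perfect matching of $G_{\sigma_a}-U$ with profile $x(t-|a\cap b|)$.

If $t'=t+1$, replace layer $i$ by layer $-i$ in the placement of the gadgets. This preserves the sides and exchanges even and odd blocks, so the profile becomes $x(t+|a\cap b|)$. In either case, $(a,b)\in S_j$ implies $(\sigma_a,U,M_b)\in\D_j$.

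Let $\pi$ be a uniformly random permutation of $V$ that preserves the sides. Such permutations act transitively on $\D_0$ and on $\D_1$. So for each $(a,b)\in S_j$, the triple $(\pi\sigma_a,\pi U,\pi M_b)$ is uniform in $\D_j$. Apply Lemma \ref{lem:raz} to $f(\pi\sigma_a,\pi U)\,q(\pi M_b)$ for each $\pi$, and average over $\pi$.
\end{proof}

To bound the maximum in this lemma we use the low degree of $p$.

\begin{lemma}\label{lem:sup}
Let $x$ be a nonnegative integral profile, and let $\Omega$ be the set of perfect matchings of $G_\sigma-U$ with profile $x$. If $p$ has degree at most $k$ and is nonnegative on $\Omega$, then $\max_\Omega p\le n^{3k}E_x[p]$.
\end{lemma}

\begin{proof}
The functions on $\Omega$ of degree at most $k$ form a space of dimension $R\le(n^2+1)^k\le n^{3k}$. Let $\phi_1,\dots,\phi_R$ be an orthonormal basis for the uniform measure. The permutations within layers preserve this space and act transitively on $\Omega$. Hence $\sum_j\phi_j^2$ is constant, and equal to $R$. By the Cauchy--Schwarz inequality, $(\max_\Omega p)^2\le R\,E_x[p^2]\le R\,(\max_\Omega p)\,E_x[p]$.
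\end{proof}

\subsection{Proof of Theorem \ref{thm:lp}}

By Lemma \ref{lem:nodrop}, it suffices to find a layering with no drop. Suppose that every layering $\sigma$ has one, given by $U_\sigma$ and $p_\sigma$. There are at most $2d(2h+1)^{2k}$ types. Fix a most frequent type, and let $\Sigma$ be the set of layerings whose chosen drop has this type. For $\sigma\in\Sigma$, scale $p_\sigma$ so that $E_{x(t)}[p_\sigma]=1$, and write $p_\sigma=\sum_{q\in\Q}c_{\sigma,q}\,q$ with $c_{\sigma,q}\ge0$. Define
\[
W_q(\sigma,U,M)\defeq\begin{cases}c_{\sigma,q}\,q(M)&\text{if }\sigma\in\Sigma\text{ and }U=U_\sigma,\\ 0&\text{otherwise.}\end{cases}
\]
In both $\D_0$ and $\D_1$, the pair $(\sigma,U)$ is uniform among the pairs of the given type. For each $\sigma$ there are at most $d^{2k}$ choices of $U$. So the first case above has the same probability $\eta$ in $\D_0$ and $\D_1$, and
\[
\eta\ge\frac1{2d\,(2h+1)^{2k}d^{2k}}\ge\frac{(3n)^{-2k}}{2d}.
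\]
By the scaling and by \eqref{eq:drop},
\[
\sum_q\E_{\D_0}[W_q]=\eta\qquad\text{and}\qquad\sum_q\E_{\D_1}[W_q]\le(1-2\eps)\eta .
\]
Since $c_{\sigma,q}\,q\le p_\sigma$, Lemma \ref{lem:sup} shows that $W_q\le n^{3k}$ on $\D_0\cup\D_1$. Summing Lemma \ref{lem:corrupt} over $q$ gives
\[
\eps\eta\le|\Q|\,n^{3k}d^{C_0}e^{-c_0\eps^2d/10},
\qquad\text{that is,}\qquad
\ln|\Q|\ge\frac{c_0d}{640k^2}-O(k\ln n).
\]
By assumption, both $\ln|\Q|$ and $k\ln n$ are at most $cd/k^2$. This is a contradiction when $c$ is small enough.\qed

\section{Two Consequences}\label{sec:cons}

\subsection{Max-Entropy Distributions}

A pseudo-count assigns to an edge $e=uv$ the \emph{pseudo-marginal} $A_e\,y(\{u,v\})/y(\emptyset)$. By \eqref{eq:laplace} these numbers form a doubly stochastic matrix, so they are the marginals of some distribution over perfect matchings. Let $\lambda_e\defeq-\ln A_e$ on the support of $A$. The gradient of $f_\theta$ at $\lambda$ is $\theta$ minus the marginals of $p^\lambda$. So if $\theta$ is the vector of pseudo-marginals, the relaxation accepts $\lambda$ as the solution of the max-entropy program for $\theta$.

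\begin{corollary}\label{cor:entropy}
Let $k\ge2$, $k^3\ln n\le cd$ and $(n^2+1)|\Q|\le\exp(cd/k^2)$. There are a weight vector $A$ with entries in $\{0,1,20d\}$, and a pseudo-count of level $k-1$ that respects squares and $\Q$, whose pseudo-marginals $\theta$ have the following properties.
\begin{enumerate}
\item Some edge $e$ has $\theta_e\ge1/2$, while its probability under $p^\lambda$ is at most $20d\exp(-n/(2d^2))$.
\item $f_\theta(\lambda)-\inf f_\theta\ge n/(4d^2)-O(\ln d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For each $q\in\Q$ and each edge $e$ of $K$, add to $\Q$ the function $M\mapsto q(M\cup\{e\})$, taken to be zero when $M$ meets $e$. Apply Theorem \ref{thm:lp} to the enlarged family to obtain $\sigma$ and $y=y_\sigma$. Add to $G_\sigma$ an edge $e=uv$ of weight $\gamma\defeq20d$, where $u\in V_0$ and $v\in V_h$. Set
\[
y'(U)\defeq\begin{cases}y(U)+\gamma\,y(U+u+v)&\text{if }u,v\notin U,\\ y(U)&\text{otherwise.}\end{cases}
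\]
Only the case $u,v\notin U$ needs checking. At a vertex other than $u$ and $v$, equation \eqref{eq:laplace} for $y'$ follows by expanding both terms. At $u$ or $v$, expand the first term; the second is the contribution of $e$. Further,
\[
\ell'_U(p)=\ell_U(p)+\gamma\,\ell_{U+u+v}(p_e),
\]
where $p_e$ is obtained by setting $X_e=1$ and the other variables meeting $e$ to zero. This substitution sends squares to squares, and it sends elements certified by $\Q$ to elements certified by the enlarged family. So $y'$ respects squares and $\Q$.

The first property follows from Theorem \ref{thm:sos}. For the second, note that $\theta$ is positive on the support of $A$, so it is in the relative interior of the perfect matching polytope. Let $p^\star$ be the max-entropy distribution for $\theta$. Then $f_\theta(\lambda)-\inf f_\theta=D_{\rm KL}(p^\star\|p^\lambda)$; see \cite[Appendix A.2]{SV}. Observing only whether $e$ is present cannot increase this divergence, so it is at least $\theta_e\ln(1/\Pr_{p^\lambda}[e\in M])-\ln2$.
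\end{proof}

\subsection{The Monomer-Dimer Recursion}

Give every unmatched vertex a weight $z>0$, and let $\widehat Z(U)\defeq\sum_{T\subseteq V\setminus U}z^{|T|}Z(U\cup T)$. Up to a factor depending only on $z$ and $|U|$, this counts all matchings of the remaining graph at activity $z^{-2}$. Correlation decay \cite{BGKNT} is based on the recursion
\[
\widehat Z(U)=z\widehat Z(U+v)+\sum_{u\notin U}A_{uv}\widehat Z(U+u+v).
\]

\begin{corollary}\label{cor:monomer}
Let $z=n^{-4}$ and $1\le j\le k/2$. On the ring there is a positive function $\widehat y$, defined on the sets of at most $j+2$ vertices, that satisfies this recursion up to a factor $1\pm n^{-4j}$ whenever $|U|\le j$. For $u\in V_0$ and $v\in V_h$,
\[
\frac{\widehat y(\{u,v\})}{\widehat y(\emptyset)}\ge\frac1{24d},\qquad\text{whereas}\qquad\frac{\widehat Z(\{u,v\})}{\widehat Z(\emptyset)}\le\exp\Big(-\frac n{2d^2}\Big)+\frac1{n^2}.
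\]
\end{corollary}

\noindent
Taking $j$ and $d$ of order $\sqrt n/\ln n$, we see that a method which uses only this recursion and positivity, and which tolerates such an error, must delete a number of vertices polynomial in the activity.

\begin{proof}
Let $\widehat y(U)\defeq\sum_{T\subseteq V\setminus U,\,|T|\le3j}z^{|T|}y(U\cup T)$. All arguments of $y$ have size at most $4j+2\le4k$. We first record that
\begin{equation}\label{eq:upper}
y(U)\le d\,w^\star\quad\text{for }|U|\le4k,\qquad\qquad Z(U)\le(d+1)Z(\emptyset)\quad\text{for all }U.
\end{equation}
Indeed, for $m\le d$ and a half-integer $0<x<m$ we have $\binom mx\le\binom dx\le\binom d{(d+1)/2}$. By \eqref{eq:w}, $w_U(t)\le w^\star$ for each half-integer $|t|\le d/4$, and Lemma \ref{lem:tail} bounds the rest. Likewise, $Z(U)$ is a sum over at most $d+1$ profiles, each of weight at most $w_\emptyset(0)$.

Next, cover $U$ greedily by a matching $F$ of the ring with $|F|\le|U|$ and $|V(F)\setminus U|\le|U|$. This shows that $\widehat y(U)>0$. Suppose that $|U|\le j$. Subtracting the block counts of $F$ from the profile $x(1/2)$ of the empty set gives a profile $x(s)$ of $V(F)$ with $|s|\le k$. By \eqref{eq:E}, its weight is at least $w^\star(4d)^{-j}$. Corollary \ref{cor:pos} gives
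\[
\widehat y(U)\ge z^jw^\star(4d)^{-j}/2 .
\]
Now split the sum defining $\widehat y(U)$ according to whether $v\in T$, and apply \eqref{eq:laplace} to the terms with $v\notin T$. This gives
\[
z\,\widehat y(U+v)+\sum_{u\notin U}A_{uv}\,\widehat y(U+u+v)-\widehat y(U)=z^{3j+1}\sum_{|T|=3j}y((U+v)\cup T),
\]
where $T$ avoids $U+v$. By \eqref{eq:upper}, the right side is at most $z^{3j+1}(2n)^{3j}d\,w^\star$. The relative error is therefore at most $2dz\,(32d\,n^3z^2)^j\le n^{-4j}$.

Finally, $\sum_{T\ne\emptyset}z^{|T|}\le4n^{-3}$. So \eqref{eq:gap} and \eqref{eq:upper} give $\widehat y(\emptyset)\le6w^\star$ and $\widehat y(\{u,v\})\ge w^\star/(4d)$. In the same way, $\widehat Z(\{u,v\})\le Z(\{u,v\})+n^{-2}Z(\emptyset)$, while $\widehat Z(\emptyset)\ge Z(\emptyset)$.
\end{proof}

\appendix

\section{Omitted Proofs}\label{sec:omit}

\paragraph{Proof of Lemma \ref{lem:tail}.}
Fix half-integers $|s|\le k$ and $|t|>d/4$. We compare the $h$ binomial coefficients in \eqref{eq:w} one at a time. Fix an odd $i$, and let $m\defeq n_i$, so that $d-4k\le m\le d$. For $\Delta$ such that $m/2+\Delta$ is a half-integer, put
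\[
\varphi(\Delta)\defeq\left|\binom m{m/2+\Delta}\right| .
\]
This function is even, and for $\Delta\ge0$,
\[
\frac{\varphi(\Delta+1)}{\varphi(\Delta)}=\frac{|m/2-\Delta|}{m/2+\Delta+1}\le1 .
\]
The ratio is at most $2/3$ when $d/10\le\Delta\le d/5$. Hence
\begin{equation}\label{eq:decay}
\varphi(\Delta)\le(2/3)^{d/10-2}\varphi(\Delta')\le e^{-d/30}\varphi(\Delta')\qquad\text{if } |\Delta|\ge d/5\text{ and }|\Delta'|\le d/10 .
\end{equation}
Let $\Delta\defeq x_i(t)-m/2$ and $\Delta'\defeq x_i(s)-m/2$. By \eqref{eq:center} and \eqref{eq:param}, $|\Delta|\ge|t|-6k\ge d/5$ and $|\Delta'|\le7k\le d/10$. So \eqref{eq:decay} applies.

When $|t|\ge2d$ we need a further factor. Put $\xi\defeq|\Delta|-m/2\ge|t|/2$. The reflection formula for the Gamma function gives
\[
\varphi(\Delta)=\frac{m!}{\pi\,\xi(\xi+1)\cdots(\xi+m)}\le\Big(\frac{2d}{|t|}\Big)^{m+1}\le\Big(\frac{2d}{|t|}\Big)^{k+2},
\]
while $\varphi(\Delta')\ge e^{d/30}\binom m{1/2}\ge e^{d/30}$ by \eqref{eq:decay}. Multiplying over the $h$ odd indices and using $dh=n$, we obtain for all half-integers $|t|>d/4$,
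\begin{equation}\label{eq:wt}
|w_U(t)|\le e^{-n/30}\min\{1,2d/|t|\}^{k+2}\,w_U(s).
\end{equation}

Let $P^\star\defeq\max_{|s'|\le k}|P(s')|$. Interpolating $P$ at $k+1$ consecutive half-integers in $[-k,k]$, each within distance $2|t|$ of $t$, gives
\[
|P(t)|\le P^\star\sum_{j=0}^k\frac{(2|t|)^k}{j!\,(k-j)!}=\frac{(4|t|)^k}{k!}\,P^\star .
\]
Now $\min\{1,2d/|t|\}^k(4|t|)^k/k!\le(8d)^k/k!\le e^{8d}$, and the sum of $\min\{1,2d/|t|\}^2$ over all half-integers is at most $8d$. Combining these bounds with \eqref{eq:wt},
\[
\sum_{|t|>d/4}|w_U(t)P(t)|\le8d\,e^{8d-n/30}\,w_U(s)P^\star\le\frac12\,w_U(s)P^\star ,
\]
because $n\ge d^2\ge400d$.\qed

\end{document}
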